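\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{\bf Exact exponents for nanopercolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the hydrocarbon mantles generated at the percolation
threshold, for which simulations indicate a fractal dimension
$d_f\approx2.5$ and solvent accessible surface and volume exponents,
$\alpha_A$ and $\alpha_V$, that vary with the probe radius. We prove that a
flat mantle relaxed to any fixed force tolerance has
$d_f=\alpha_A=\alpha_V=D$ for every probe radius, where $D=91/48$ is the
dimension of the planar cluster. In thermal equilibrium both solvent
exponents are again $D$. The fractal dimension, however, depends on how the
molecule is prepared. We show that any planar molecule of $N$ atoms, however
perforated, can be folded with arbitrarily small strain and without
self-crossing into a ball of volume proportional to $N$. As a consequence,
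relaxed conformations exist with every $d_f$ between $D$ and $3$, and the
equilibrium value at any positive pressure is $d_f=3$.
\end{abstract}

\maketitle

Molecular modelling is now a routine step in the design of porous and
branched materials \cite{Leach}. Their usefulness as catalysts or carriers
depends on how much space they fill and how much surface they expose, and
for disordered molecules this information is usually condensed into a few
scaling exponents. Since atomistic calculations reach only modest sizes, it
is important to know which exponents survive in large systems.

A notable example is the family of percolating hydrocarbons introduced by
Andrade {\it et al.} \cite{Andrade}. A critical spanning cluster is cut from
a carbon lattice of size $L$, saturated with hydrogen, and relaxed by
molecular mechanics. For $10\le L\le32$ they found that the radius of
gyration grows with the mass as $R_g\sim M^{1/d_f}$, with $d_f=2.50$ and
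$2.63$ on the square and honeycomb lattices, and suggested a single
universality class. They also found that the solvent accessible surface and
volume obey $A_s\sim L^{\alpha_A}$ and $V_s\sim L^{\alpha_V}$, with exponents
that decrease with the probe radius $r_p$. Later annealing simulations of
damaged graphene gave sand-box dimensions $2.71\pm0.02$ and $2.30\pm0.05$,
with and without non-covalent forces \cite{Giordanelli}. Flory theory gives
$d_f\approx2$ for a swollen cluster \cite{Cates}, and simulated sheets with
regular perforations crumple or stay flat depending on whether
self-avoidance is included \cite{Yllanes,Chen}. To our knowledge, none of the
three exponents has been obtained rigorously.

In this letter we derive all three for a mantle relaxed from the plane to a
fixed force tolerance, and show that the dependence on $r_p$ disappears at
large $L$. We then find the complete range of $d_f$ that the molecule can
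reach by bending gently. The main step is a packing theorem of optimal order
for perforated sheets. All bounds hold for each realization of the disorder.

The molecule is a connected graph of $N$ atoms, with at most four bonds per
atom, so that $M$ is of order $N$. Lengths are measured in \AA. A
conformation is called {\it regular} if its bond lengths are bounded above,
and its interatomic distances $r_{ij}$ below, by fixed constants. The flat
conformation $X^0_i=(x_i,z_i)$, with $x_i\in\mathbb R^2$, is regular, and its
heights $|z_i|$ and bond lengths are at most a constant $w\ge1$. The letters
$c$ and $C$ denote positive constants that depend neither on $N$ nor on the
realization, and $f\asymp f'$ means $cf'\le f\le Cf'$.

Percolation enters only when the bounds are converted into exponents,
through the scaling of the flat cluster \cite{Stauffer},
\begin{equation}
N=L^{D+o(1)},\qquad R_g^0=L^{1+o(1)},\qquad D=91/48,
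\label{perc}
\end{equation}
in probability as $L\to\infty$. Equation~(\ref{perc}) is a theorem for site
percolation on the triangular lattice \cite{LSW,Jarai,CCK}. The honeycomb
splits into disjoint six-membered rings that form a triangular lattice, so it
is also a theorem for honeycomb mantles diluted ring by ring. For dilution
atom by atom we take Eq.~(\ref{perc}) from the usual universality of planar
percolation.

We use a force field of standard form,
\begin{equation}
E=\sum_{\rm bonds}u_{ij}(r_{ij})+E_{\rm ang}
+{\sum_{i<j}}'\Big(\frac{A_{ij}}{r_{ij}^{12}}-\frac{B_{ij}}{r_{ij}^{6}}\Big),
\label{ff}
\end{equation}
with finitely many atom types, $A_{ij}>0$, $B_{ij}\ge0$ and
$u_{ij}(r)\ge cr-C$. The bending and torsion energy $E_{\rm ang}$ has one
bounded term for each connected group of three or four atoms. All bonded
terms are smooth functions of the squared distances, and the prime omits
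pairs that are one or two bonds apart. Regular conformations have $E\le CN$.

We need the following form of Ruelle's superstability \cite{Ruelle}. Divide
space into cubes $Q$ of small fixed side $s$, let $n_Q$ be the number of
atoms in $Q$, and let $e_i$ be $\sum_j'(r_{ij}^{-12}+r_{ij}^{-6})$ plus the
lengths of the bonds of atom $i$. Then
\begin{equation}
\sum_Q n_Q^2+\sum_i e_i\le C(E+CN).
\label{stab}
\end{equation}
Indeed, the attraction plus half of the repulsion is at least $-C(1+r)^{-6}$
for any pair, and at least $cs^{-12}$ for a pair in the same cube. A cube
holds at least $n_Q(n_Q-17)/2$ primed pairs, whereas
$\sum_{i,j}(1+r_{ij})^{-6}\le Cs^{-3}\sum n_Q^2$, by
$2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$. For small $s$ these terms therefore add up
to at least $\sum n_Q^2-CN$. The bonds and the remaining repulsion control
$\sum e_i$, since $r^{-6}\le r^{-12}+64(1+r)^{-6}$.

In particular $E\ge-CN$. If also $E\le CN$, then $\sum n_Q^2\le CN$, and by
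the Cauchy--Schwarz inequality any half of the atoms occupies at least $cN$
cubes. As half of the atoms lie within $2R_g$ of their center, this gives
$R_g\ge cN^{1/3}$ for large $N$.

At temperature $T>0$, let $\pi_T=e^{-E/T}/Z(T)$ be the Gibbs distribution of
the positions relative to one atom (any one gives the same distribution of
shapes). Small displacements of a regular conformation give $Z\ge e^{-CN}$.
Equation~(\ref{stab}) and integration along a spanning tree of bonds give
$Z\le e^{CN}$. Hence
\begin{equation}
\langle e^{E/2T}\rangle_{\pi_T}=Z(2T)/Z(T)\le e^{CN},
\label{gibbs}
\end{equation}
and $E\le CN$ except with probability $e^{-N}$.

We begin with the radius of gyration of a relaxed molecule. Write
$\|X\|^2=N^{-1}\sum_i|X_i|^2$. A {\it descent} is a minimization whose steps
$X\to X'$ satisfy
\begin{equation}
E(X)-E(X')\ge\sigma N\,\|\nabla E(X)\|\,\|X'-X\|
\label{desc}
\end{equation}
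for a fixed $\sigma>0$, and which stops as soon as the root-mean-square
force $\|\nabla E\|$ is at most a tolerance $\delta$. This is the usual
stopping rule; Ref.~\cite{Andrade} does not report the one it used.
Condition~(\ref{desc}) \cite{Absil} holds for line searches with Armijo's
rule whose angle to the force stays bounded away from $90^\circ$. It holds
in differential form for the gradient flow, which stops within a time
$C/\delta^2$.

By {\it annealing} we mean the dynamics $dX=-\nabla E\,dt+\sqrt{2T}\,dW$,
with the motion of the center removed, run through a fixed finite list of
positive temperatures for a total time $t$. At the start, each atom is
displaced independently and uniformly within a small fixed ball.

{\bf Theorem 1.} {\it Let $X$ be obtained from a regular conformation $Y$.
Then $\|X-Y\|\le C/\delta$ for a descent, and
$\langle\|X-Y\|^2\rangle\le C(1+t)$ for annealing. In both cases
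$|R_g(X)-R_g(Y)|\le\|X-Y\|$.}

{\it Proof.} The last claim holds because $R_g$ is a seminorm bounded by
$\|\cdot\|$. In a descent, $\|\nabla E\|>\delta$ before every step and the
total drop in energy is at most $CN$. Summing Eq.~(\ref{desc}) bounds the
length of the path by $C/(\sigma\delta)$.

For annealing we use the inequality
$\langle f\rangle_\mu\le H(\mu|\pi)+\ln\langle e^f\rangle_\pi$, where $H$ is
the relative entropy. The initial distribution $\mu$ has density at most
$C^N$ and energy at most $CN$, so $H(\mu|\pi_T)\le CN$. This entropy does not
increase at fixed $T$, and by Eq.~(\ref{gibbs}) it keeps the mean energy
below $CN$. A change of temperature therefore adds at most $CN$ to it, and
$H\le CN$ at the start of every stage.

Consider a stage of duration $t'$. The stationary process is reversible, so
its displacement is $\Delta X=(m-\hat m)/2$, where $m$ and $\hat m$ are the
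noise increments of the process and of its time reversal \cite{LyonsZheng}.
Each is Gaussian, with variance $2Tt'$ in each of fewer than $3N$
coordinates. By the Cauchy--Schwarz inequality, the stationary average of
$\exp(|\Delta X|^2/8Tt')$ is at most $2^{3N/2}$. The entropy inequality,
applied to trajectories, now gives $\langle|\Delta X|^2\rangle\le CNt'$ for
the actual process. Adding the stages completes the proof. $\square$

Taking $Y=X^0$ and using Eq.~(\ref{perc}), we obtain
\begin{equation}
d_f=D=91/48
\label{df}
\end{equation}
whenever $\delta\ge L^{-1+\kappa}$, or $t\le L^{2-\kappa}$, for some
$\kappa>0$. Since $D<2$, this includes annealing for a time proportional to
$N$, the overdamped counterpart of the schedule of Ref.~\cite{Giordanelli}.
For descents we used only $E\ge-CN$ and $E(Y)\le CN$, so the detailed form of
the force field is irrelevant. Even without Eq.~(\ref{perc}), every flat
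molecule has $R_g^0\ge cN^{1/2}$. A fixed tolerance thus gives $d_f\le2$ on
any lattice, which excludes an asymptotic value near $2.5$.

We next ask which dimensions the molecule can have if it is prepared
differently. Let $\Omega$ be a large disc containing all the $x_i$ well
inside it. An {\it $\varepsilon$-fold} is a conformation $X_i=F(X_i^0)$,
where $F$ is a continuous map of the slab $\Omega\times[-w,w]$ that is
one-to-one on the midplane and satisfies
\begin{align}
|F(X_i^0)-F(p)|&\le(1+\varepsilon)\,|X_i^0-p|,\nonumber\\
|F(X_i^0)-F(p)|&\ge(1-\varepsilon)\min\{|X_i^0-p|,1/\varepsilon\}
\label{fold}
\end{align}
for every atom $i$ and every point $p$ of the slab. We take
$\varepsilon\le1/(4w)$. The molecule then rides on an embedded disc, and no
other layer of the disc comes near an atom, so folding neither knots nor
links its rings. All distances below $1/\varepsilon$ are preserved to
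relative accuracy $\varepsilon$. The other pairs contribute
$O(\varepsilon^3N)$ to the energy, so $|E(X)-E(X^0)|\le C\varepsilon N$.

An intact sheet, however it is confined \cite{ContiMaggi}, needs a volume of
order $L^2$. Folding the cluster together with its empty sites would
therefore reach only $d_f=3D/2\approx2.84$. To do better, the atoms of each
layer must sink into the holes of the others. Random constructions that
embed graphs in lattices with short edges are known \cite{KL}, but they
control neither strain nor topology.

{\bf Theorem 2.} {\it For every $\varepsilon$ there is a constant
$C_\varepsilon$ such that any flat molecule of $N$ atoms has an
$\varepsilon$-fold inside a ball of radius $C_\varepsilon N^{1/3}$.
Moreover, for every $R$ with $N^{1/3}\le R\le R_g^0$, it has an
$\varepsilon$-fold with $R/C_\varepsilon\le R_g\le C_\varepsilon R$.}

The range is optimal, because every $\varepsilon$-fold has
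$cN^{1/3}\le R_g\le(1+\varepsilon)R_g^0$. The idea is to wind the sheet on a
torus in both directions, which requires no creases, and to shift the layers
at random so that their atoms rarely line up. The height of the layers is
then defined by an optimal path, a device adapted from Lipschitz percolation
\cite{Dirr,HolroydMartin}.

{\it Proof.} Set $\eta=\varepsilon/20$, $\lambda=1/\varepsilon$ and
$g=2\lambda+2w+1$, and fix a length
\begin{equation}
b\ge b_0=16\,g\,\eta^{-5/3}N^{1/3}.
\label{b0}
\end{equation}

(i) {\it The torus.} For $y\in\mathbb R^2$ put
$\varrho=b/\eta+(b+\zeta)\cos(y_2/b)$ and
\[
\Theta(y,\zeta)=\Big(\varrho\cos\frac{\eta y_1}{b},\
\varrho\sin\frac{\eta y_1}{b},\ (b+\zeta)\sin\frac{y_2}{b}\Big).
\]
This map has the period lattice
$\Lambda=(2\pi b/\eta)\mathbb Z\times2\pi b\mathbb Z$. It carries the flat
space $(\mathbb R^2/\Lambda)\times[-2\eta b,2\eta b]$ one-to-one onto a
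toroidal shell inside a ball of radius $2b/\eta$, and $\zeta$ is the signed
distance to the middle surface. Its three partial derivatives are
orthogonal, with lengths within $2\eta$ of $1$. A segment shorter than
$\eta b$ that starts at $|\zeta|\le\eta b$ stays in the shell. Hence two
points with $|\zeta|\le\eta b$ at flat distance $d$ have images at a distance
$r$ with
\begin{equation}
\min\{(1-2\eta)d,\eta b\}\le r\le(1+2\eta)d.
\label{torus}
\end{equation}
Choose a linear function $\omega$ on $\mathbb R^2$ that vanishes at no
nonzero point of $\Lambda$, and call $v\in\Lambda$ {\it positive} if
$\omega(v)>0$. This orders the layers.

(ii) {\it Random shifts.} Attach to the nodes of a square grid of mesh $b$
independent vectors, uniform in the disc of radius $\eta b$. Let $\psi(x)-x$
be their bilinear interpolation, and put $y_i=\psi(x_i)$. The displacement
$\psi(x)-x$ has size at most $\eta b$ and Lipschitz constant at most $3\eta$,
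so $\psi$ is one-to-one. At any point some interpolation weight is at least
$1/4$. Therefore $y_i$, taken modulo $\Lambda$, has a probability density at
most $16/(\pi\eta^2b^2)$. Atoms whose $x_i$ are pairwise more than $3b$ apart
use different nodes, so their $y_i$ are independent.

(iii) {\it There is no short chain.} A chain is a sequence of atoms
$i_1,\dots,i_m$, possibly with repetitions, together with positive vectors
$v_1,\dots,v_{m-1}$. Its length is
\[
\ell=\sum_{k<m}|y_{i_k}+v_k-y_{i_{k+1}}|.
\]
Let $n=\lfloor\eta b/4g\rfloor$, so that $n\ge\eta b/8g$. Call a chain
{\it short} if it has $n$ atoms and $\ell\le gn/\eta$, which implies
$\ell\le b/4$.

In a short chain, for $k<l$, the vector $x_{i_l}-x_{i_k}$ lies within
$b/4+2\eta b<b/2$ of $v_k+\dots+v_{l-1}$. This sum is positive, and so has
length at least $2\pi b$. Two facts follow. The atoms are pairwise more than
$3b$ apart. Also, their order in the chain is fixed by the flat conformation,
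since the point of $\Lambda$ nearest to $x_{i_l}-x_{i_k}$ must be positive.
There are thus at most $\binom Nn$ candidate sequences, each with independent
positions.

For one candidate, let $d_k$ be the distance between $y_{i_k}$ and
$y_{i_{k+1}}$ modulo $\Lambda$, so that $\ell\ge\sum d_k$. Integrating over
the atoms one at a time, from the last, gives
\[
\Pr\Big(\sum d_k\le\frac{gn}{\eta}\Big)
\le e^n\big\langle e^{-\eta\sum d_k/g}\big\rangle\le e^nq^{n-1},
\]
where
\[
q=\frac{16}{\pi\eta^2b^2}\int_{\mathbb R^2}e^{-\eta|y|/g}\,dy
=\frac{32g^2}{\eta^4b^2}.
\]
By Eq.~(\ref{b0}), $e^2Nq/n\le256e^2g^3N/(\eta^5b^3)<1/2$. Also
$1/q\le2\eta^2n^2$. The probability that a short chain exists is therefore at
most
\[
q^{-1}(e^2Nq/n)^n\le2\eta^2n^22^{-n}<3\eta^2.
\]
From now on we consider shifts for which there is none.

(iv) {\it The heights.} Let $h_+(y)$ be the supremum of $0$ and of the scores
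\begin{equation}
gm-\eta\,\ell-\eta\,|y_{i_m}+v_m-y|
\label{score}
\end{equation}
over all chains, of any number $m\ge1$ of atoms, and all positive $v_m$. Cut
a chain into consecutive blocks of $n$ atoms and a remainder. No block is
short, so each contributes negatively to the score, and the remainder
contributes less than $gn$. Hence $0\le h_+\le\eta b/4$. As a supremum of
$\eta$-Lipschitz functions, $h_+$ is $\eta$-Lipschitz. For positive $v$,
\begin{equation}
h_+(y+v)\ge h_+(y),\qquad h_+(y_i+v)\ge h_+(y_i)+g.
\label{mono}
\end{equation}
The first inequality follows on replacing $v_m$ by $v_m+v$, and the second on
appending atom $i$ to the chain.

Define $h_-$ in the same way with $-\omega$ in place of $\omega$. Its chains
are the previous ones read backwards, so it obeys the same bounds, and
Eq.~(\ref{mono}) holds for it with $-v$ in place of $v$. The difference
$h_0=h_+-h_-$ is $2\eta$-Lipschitz, does not decrease under positive
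translations, and satisfies
\begin{equation}
|h_0(y_i+v)-h_0(y_i)|\ge g\quad\mbox{for }0\ne v\in\Lambda.
\label{gap}
\end{equation}
Let $h=h_0+\tau\omega$, with $\tau>0$ so small that $\tau\omega$ has slope at
most $\eta$ and size at most $1/2$ on $\psi(\Omega)$. Define
\[
G(x,z)=\big(\psi(x),\,h(\psi(x))+z\big),\qquad F=\Theta\circ G.
\]
On the slab the last coordinate of $G$ is at most $\eta b$ in size, so
Eq.~(\ref{torus}) applies. Since $h$ increases strictly under positive
translations, $F$ is one-to-one on the midplane.

The map $G$ differs from the identity by a $5\eta$-Lipschitz map, so it
preserves all distances within a factor $1\pm5\eta$. It remains to compare
$G(X_i^0)$ with the other periodic images of $G(p)$, where $p=(x,z)$. For
$v\ne0$, either $|\psi(x)-y_i-v|\ge\lambda$, or else by Eq.~(\ref{gap}) the
two heights differ by at least $g-2\eta\lambda-1-2w\ge\lambda$. The flat
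distance is consequently at least $\min\{(1-5\eta)|X_i^0-p|,\lambda\}$ and at
most $(1+5\eta)|X_i^0-p|$. As $\eta b\ge\lambda$, Eq.~(\ref{torus}) yields
Eq.~(\ref{fold}). The choice $b=b_0$ proves the first assertion.

(v) {\it Intermediate sizes.} Here constants may depend on $\varepsilon$. All
pairs have $r_{ij}\le C\min\{r^0_{ij},b\}$. If $|x_i-x_j|\le3b$, then
$|y_i-y_j|<\pi b$, so the flat distance is attained at $v=0$, and
$r_{ij}\ge c\min\{r^0_{ij},b\}$. Any other pair is independent, and by (ii)
it is closer than $\eta b/16$ modulo $\Lambda$ with probability at most
$1/16$. By Markov's inequality, with probability at least $7/8$ no more than
half of these pairs are so close. Since $7/8>3\eta^2$, we can choose shifts
with this property and no short chain. Then
\[
R_g^2=\frac{1}{2N^2}\sum_{i,j}r_{ij}^2\asymp
S(b)^2\equiv\frac{1}{2N^2}\sum_{i,j}\min\{r^0_{ij},b\}^2 .
\]
The function $S$ is continuous, equals $R_g^0$ for large $b$, and has
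$S(b_0)\le b_0$. If $R\ge S(b_0)$, choose $b\ge b_0$ with $S(b)=R$. Otherwise
choose $b=b_0$, for which $N^{1/3}\le R<S(b_0)\le CN^{1/3}$. $\square$

Theorem 2 has two consequences. First, fix any $d_*\in[D,3]$, take
$R=\min\{N^{1/d_*},R_g^0\}$, and let $\varepsilon\to0$ so slowly that
$C_\varepsilon=L^{o(1)}$. The folded molecules have $d_f=d_*$, while their
strain and their excess energy per atom tend to zero. Now relax them with the
vanishing tolerance $\delta=L^{-1/2}$. By Theorem 1, $R_g$ changes by at most
$CL^{1/2}$, which is negligible compared with $N^{1/3}=L^{91/144+o(1)}$. Thus
{\it every fractal dimension in $[91/48,3]$ is attained by relaxed
conformations of the same molecules under the same force field}. The values
$2.30$, $2.50$, $2.63$ and $2.71$ all lie in this interval.

Second, confine the molecule by a pressure $P>0$, adding to $E$ the term
$P\mathcal V$, where $\mathcal V$ is the volume of the smallest ball that
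contains it. A compact fold has $E+P\mathcal V\le CN$, and hence so does the
ground state. At $T>0$, small displacements of this fold give $Z\ge e^{-CN}$,
so Eq.~(\ref{gibbs}) holds for $E+P\mathcal V$, and the same bound holds
except with probability $e^{-N}$. Since $E\ge-CN$, both $\mathcal V$ and $E$
are at most $CN$. Therefore
\begin{equation}
R_g\asymp N^{1/3},\qquad d_f=3,
\end{equation}
in equilibrium at every $T\ge0$ and every $P>0$.

We turn to the volume and surface seen by a solvent. Let $U$ be the union of
the balls of radius $a_i+r_p$ centered on the atoms, where $a_i$ are the van
der Waals radii. Then $V_s$ is the volume of $U$ and $A_s$ is the area of its
boundary, interior cavities included \cite{LeeRichards}. The case $r_p=0$
gives the van der Waals volume and surface. We take $s$ so small that each
atom covers the cube that contains its center.

{\bf Theorem 3.} {\it Fix any $r_p\ge0$.
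(a) Every conformation with $E\le CN$ has $V_s\asymp N$ and
$cN^{2/3}\le A_s\le CN$.
(b) A descent from the flat conformation with fixed $\delta$ gives
$A_s\asymp N$, even if only the outer surface is counted.
(c) In equilibrium at any $T>0$ and $P=0$,
$\langle V_s\rangle\asymp\langle A_s\rangle\asymp N$.}

{\it Proof.} The upper bounds follow by adding up the $N$ balls. In (a), $U$
covers at least $cN$ cubes, and the lower bound on $A_s$ is the isoperimetric
inequality.

In (b), let $\Delta=C/\delta$ be the bound of Theorem 1. At least $3N/4$
atoms have moved by no more than $2\Delta$. Project them on the initial
plane. A square of side $s$ receives at most $C(1+\Delta)^2$ of them, so the
shadow of $U$ has area at least $cN/(1+\Delta)^2$. The highest points of $U$
over this shadow can be reached from outside, and their area is at least that
of the shadow.

In (c), the bound on $V_s$ follows from (a) and Eq.~(\ref{gibbs}). For $A_s$
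we use a local modification in the spirit of Kesten's pattern theorem
\cite{Kesten}. Put $\rho=2(\max_ia_i+r_p)$. Let $m_i$ count the atoms within
$4\rho$ of atom $i$, and let $f_i$ be the sum of $e_j$ over the atoms within
$2\rho$ of it. With probability at least $1/2$ we have $E\le CN$, and then
$\sum m_i\le C\sum n_Q^2\le CN$. For a large constant $K$, at least $3N/4$
atoms thus have $m_i\le K$. No atom is within $2\rho$ of more than $K$ of
these, so their $f_i$ add up to at most $K\sum e_j\le CN$. For a large
constant $K'$, at least $N/2$ atoms are therefore {\it tame}, meaning that
$m_i\le K$ and $f_i\le K'$. Hence $\sum_i\Pr(i\mbox{ tame})\ge N/4$.

Hold a tame atom $i$ fixed, and move every atom at a distance $r<2\rho$ from
it radially to the distance $\rho+r/2$. This map of conformations is
one-to-one, with Jacobian at least $2^{-K}$. It shrinks no distance by more
than a factor $2$, so the non-bonded energy rises by at most $Cf_i$. Only a
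bounded number of bonded terms change, and the bonds involved stay shorter
than $K'+2\rho$. The total rise in energy is thus at most a constant.
Afterwards the whole sphere of atom $i$ is exposed. Changing variables in the
Gibbs distribution,
\[
\Pr(i\mbox{ fully exposed})\ge2^{-K}e^{-C/T}\Pr(i\mbox{ tame}),
\]
and summing over $i$ gives $\langle A_s\rangle\ge cN$. $\square$

With Eq.~(\ref{perc}), Theorem 3 gives
\begin{equation}
\alpha_A=\alpha_V=D=91/48\quad\mbox{for every }r_p,
\label{alpha}
\end{equation}
both for mantles relaxed from the plane and in thermal equilibrium. The value
of $\alpha_V$ also holds for the exact ground state and for every local
minimum lying below the flat conformation in energy. The probe radius affects
only the prefactors, which in case (c) may be very small. A logarithmic slope
of $A_s$ or $V_s$ measured between sizes $L_1$ and $L_2$ can therefore differ
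from that of $N$ by $C/\ln(L_2/L_1)$, with $C$ depending on $r_p$. The sizes
in Ref.~\cite{Andrade} span a factor of about three, and may well be smaller
than the length $C/\delta$ of Theorem 1. Our results are compatible with
those data, but identify the fitted exponents as effective ones.

In conclusion, percolating hydrocarbons relaxed from the plane to a fixed
tolerance have $d_f=\alpha_A=\alpha_V=D$, and their solvent exponents keep
this value in thermal equilibrium. Their fractal dimension is not universal.
Folds of vanishing strain realize exactly the interval $[D,3]$, relaxation
preserves each of these values, and any positive pressure selects $d_f=3$. We
have not determined $d_f$ for the exact ground state or for the equilibrium
ensemble at zero pressure, where we prove only $d_f\le3$. Since Theorem 2
assumes nothing about the pattern of holes, it also shows that any perforated
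monolayer can in principle be stored, with its local structure nearly
unchanged, in a ball whose volume is proportional to its mass.

\end{document}
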